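\documentclass[12pt]{amsart}

\usepackage{amssymb, enumitem, mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand \br{\mathbb{R}}
\newcommand \bc{\mathbb{C}}
\newcommand \bh{\mathbb{H}}
\newcommand \bo{\mathbb{O}}
\newcommand \ri{\mathrm{i}}

\newcommand \SO{\mathrm{SO}}
\newcommand \SU{\mathrm{SU}}
\newcommand \Sp{\mathrm{Sp}}
\newcommand \Ad{\operatorname{Ad}}
\newcommand \ad{\operatorname{ad}}
\newcommand \Ker{\operatorname{Ker}}
\newcommand \Span{\operatorname{Span}}
\renewcommand \Im{\operatorname{Im}}

\newcommand \fg{\mathfrak{g}}
\newcommand \fk{\mathfrak{k}}
\newcommand \fp{\mathfrak{p}}
\newcommand \fa{\mathfrak{a}}
\newcommand \fl{\mathfrak{l}}
\newcommand \fu{\mathfrak{u}}
\newcommand \fb{\mathfrak{b}}
\newcommand \soo{\mathfrak{so}}
\newcommand \spg{\mathfrak{sp}}

\newcommand \cF{\mathcal{F}}
\newcommand \cO{\mathcal{O}}
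\newcommand \cZ{\mathcal{Z}}

\newcommand \<{\langle}
\renewcommand \>{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Commuting Killing tensors on symmetric spaces]{Commuting Killing tensors on symmetric spaces and the Coxeter number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geodesic flow of a Riemannian symmetric space is Liouville integrable by Killing tensor fields, that is, by integrals polynomial in the velocities. We ask how small the degrees of these integrals can be. We prove that on an irreducible symmetric space every complete commuting family contains an integral whose degree is at least the Coxeter number of the Weyl group. The bound is attained on all compact simple Lie groups, on all spaces of maximal rank, and on all real and complex Grassmannians. We also prove that a symmetric space without a Euclidean factor is Liouville integrable by complex-valued quadratic Killing tensor fields if and only if all its de Rham factors have rank one. The quadratic integrals can be chosen real, except possibly when a Cayley plane is among the factors.
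\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A symmetric tensor field of rank $d$ on a Riemannian manifold $M$ is a \emph{Killing tensor field} if the symmetrisation of its covariant derivative vanishes. We identify $TM$ with $T^*M$ and view such a field as a function on $TM$ which is a homogeneous polynomial of degree $d$ on every fibre. The Killing equation then says that this function Poisson commutes with the squared length $H$ of the velocity. Thus the \emph{polynomial integrals} of the geodesic flow are exactly the finite sums of Killing tensor fields. We call a family of polynomial integrals \emph{complete} if it consists of $n=\dim M$ functionally independent, pairwise commuting functions. Unless stated otherwise, integrals may take complex values.

On symmetric spaces the algebra of Killing tensor fields is now well understood. The question whether it is always generated by Killing vector fields \cite[Question~3.9]{BMMT} was answered by Matveev and Nikolayevsky \cite{MN1}, who found \emph{indecomposable} quadratic Killing tensor fields on $\bh P^m$, $m \ge 3$, and on $\bo P^2$. Further spaces were treated in \cite{MN2, EL, MNN, NN, DN}, and Jentsch \cite{Jen} has recently identified the whole algebra, for compact spaces and their duals, with the normalisation of the algebra generated by the Killing vector fields.

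These results tell us which integrals exist. To integrate the flow one has to know which of them commute. Complete families exist on every symmetric space (see \cite{Thi, Mis, Bol} and Section~\ref{s:shift}), but the known constructions use integrals of high degree. On spheres and on complex projective spaces, separation of variables gives complete families of \emph{quadratic} integrals \cite{Kal, BKW}, and the indecomposable tensors enlarge the supply of quadratic integrals on other spaces. This raises two questions. \emph{Which symmetric spaces are Liouville integrable by quadratic Killing tensor fields? And in general, what is the least degree in which a complete family exists?}

No count of independent functions can answer them, as every polynomial integral on a symmetric space is functionally dependent on the linear ones. The known non-existence results \cite{GM, BDMN} concern diagonal and separating coordinates on spaces of rank one, and do not apply to general commuting quadratic integrals. We are not aware of any earlier lower bound for the degree, beyond the fact that linear integrals suffice only on flat spaces.

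Throughout, $M$ is a simply connected Riemannian symmetric space without a Euclidean factor, of dimension $n$ and rank $r$. Its parallel symmetric tensor fields form a polynomial algebra with homogeneous generators $P_1, \dots, P_r$, whose degrees $d_1 \le \dots \le d_r$ are the degrees of the Weyl group of $M$. We put $h=d_r$. For irreducible $M$ this is the \emph{Coxeter number} of the Weyl group. We prove the following.

\begin{theorem} \label{t:lower}
  Let $\cF$ be any set of pairwise commuting polynomial integrals of degree less than $k$ on a connected open subset of $M$. Then the tensors $P_j$ with $d_j \ge k$ are algebraically independent over the algebra generated by $\cF$.

  Consequently, the degrees $k_1 \le \dots \le k_n$ of the members of any complete family satisfy
  \begin{equation*}
    k_{n-r+j} \ge d_j, \qquad j=1, \dots, r.
  \end{equation*}
  In particular, $k_n \ge h$.
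\end{theorem}

\begin{theorem} \label{t:sharp}
  Suppose that $M$ is irreducible and that $M$ or its dual is
  \begin{enumerate}[label=\emph{(\alph*)}]
    \item a compact simple Lie group, or
    \item a space whose rank equals the rank of its isometry group, or the space $\mathrm{E}_6/(\SU(6)\Sp(1))$, or
    \item an oriented real Grassmannian or a complex Grassmannian.
  \end{enumerate}
  Then $M$ has a complete family of real Killing tensor fields of rank at most $h$. So the least degree in which the geodesic flow of $M$ is Liouville integrable is exactly $h$.
\end{theorem}

For example, the least degree is $m$ for $\SU(m)$ and for $\SU(m)/\SO(m)$, it is $2p$ for the Grassmannian of $p$-planes in $\bc^{m}$ with $m \ge 2p$, and it is $30$ for $\mathrm{E}_8$.

\begin{theorem} \label{t:quadratic}
  The space $M$ has a complete family of quadratic Killing tensor fields if and only if all its de Rham factors have rank one. If, in addition, none of the factors is $\bo P^2$ or $\bo H^2$, the family can be chosen real.
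\end{theorem}

The family which we construct on $\bh P^m$ contains $m-2$ indecomposable tensors of the kind found in \cite{MN1}.

Theorem~\ref{t:lower} also applies to systems with lower order terms, through their leading terms. For instance, among $n$ commuting differential operators on $M$ which commute with a Schr\"{o}dinger operator and have independent principal symbols, at least one has order $\ge h$. Applied to spaces of maximal rank, the theorem gives a statement about an arbitrary semisimple Lie algebra $\fg$: the basic Casimir functions of degree $\ge k$ are algebraically independent over every Poisson commutative subalgebra of $S(\fg)$ generated in degrees less than $k$.

Two points are not settled here. We do not know whether the Cayley planes have a \emph{real} complete quadratic family. We also do not know whether the bound $h$ is attained on the irreducible spaces of higher rank not covered by Theorem~\ref{t:sharp}; they have Cartan types AII, CII, DIII, EIII, EIV, EVI, EVII and EIX.

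The proof of Theorem~\ref{t:lower} uses neither the classification of symmetric spaces nor that of their Killing tensors. The scheme is as follows. An algebraic relation would give a function, with leading term a combination of the $P_j$, which is critical along a common level set of $\cF$ and the $P_j$. After complexification this level set projects to a coisotropic subvariety of a semisimple adjoint orbit (Section~\ref{s:complex}). In Section~\ref{s:limit} we show that every such subvariety goes to infinity in some principal nilpotent direction. The differentials of the $P_j$ are independent in that direction, which gives a contradiction. Theorems~\ref{t:sharp} and~\ref{t:quadratic} are proved in Sections~\ref{s:shift} and~\ref{s:rankone}.

\section{The complexified phase space}
\label{s:complex}

Fix a point $o \in M$, in the domain of the integrals under consideration. Let $\fg=\fk \oplus \fp$ be the complexified Lie algebra of Killing vector fields, where $\fp=T_oM \otimes \bc$, and let $\theta$ be the corresponding involution. The algebra $\fg$ is semisimple, and the metric extends to a nondegenerate invariant bilinear form $\<\cdot,\cdot\>$ on it. Let $G$ be the simply connected complex group with Lie algebra $\fg$, and $K \subset G$ the connected subgroup with Lie algebra $\fk$. Then
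\begin{equation*}
  X=G \times_K \fp=T^*(G/K)
\end{equation*}
is a smooth, irreducible, affine symplectic variety of dimension $2n$. The natural map $TM \to X$ identifies $TM$ locally with a real form of $X$; an irreducible space and its dual give two real forms of the same $X$. The moment map is $\mu[g,v]=\Ad_g v$, and $\bc^*$ acts on $X$ by $s \cdot [g,v]=[g,sv]$. The $P_j$ are generators of the algebra of $K$-invariant polynomials on $\fp$. We put $P_j[g,v]=P_j(v)$ and $P=(P_1, \dots, P_r)$.

Let $\fa \subset \fp$ be the complexified tangent space of a maximal flat. Let $A=\exp \fa$, and let $L$ be the centraliser of $\fa$ in $G$. The group $L$ is connected, so $L=A(L \cap K)$. Denote by $\fl$ the Lie algebra of $L$ and by $\fu$ the sum of the positive restricted root spaces, and put
\begin{equation*}
  N=\dim \fu=n-r.
\end{equation*}
We call $\xi \in \fa$ \emph{regular} if no restricted root vanishes on it. We use the following results of Kostant and Rallis \cite{KR}.
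\begin{enumerate}[label=(KR\arabic*), leftmargin=*]
  \item \label{it:fibre} If $\xi \in \fa$ is regular, then $\{v \in \fp \, | \, P(v)=P(\xi)\}$ is a single $K$-orbit. These orbits fill a Zariski open, dense subset of $\fp$.
  \item \label{it:indep} If $v \in \fp$ and $\dim \Ad_G v=2N$ (equivalently, $\dim \Ad_K v=N$), then $dP_1, \dots, dP_r$ are linearly independent at $v$.
\end{enumerate}

For regular $\xi$, let $\cO_\xi=\Ad_G \xi \cong G/L$. It is a closed subvariety of $\fg$ of dimension $2N$, and it carries the Kirillov--Kostant symplectic form. Let $X_\xi=\{z \in X \, | \, P(z)=P(\xi)\}$. By \ref{it:fibre} and~\ref{it:indep}, $X_\xi$ is a regular level set of $P$ and is the $G$-orbit of $[1,\xi]$. The fibres of $\mu: X_\xi \to \cO_\xi$ are the $r$-dimensional sets $\{[ga,\xi] \, | \, a \in A\}$. As on any orbit of a Hamiltonian action, the symplectic form of $X$ restricts on $X_\xi$ to the pull-back of that of $\cO_\xi$. Since $X_\xi$ has codimension $r$, it is coisotropic, the Hamiltonian vector fields of the $P_j$ span the tangent spaces to the fibres, and $\cO_\xi$ is the symplectic reduction of $X_\xi$.

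For compact $M$, the next lemma is contained in \cite[Lemmas~3.1 and~3.2]{Jen}.

\begin{lemma} \label{l:extend}
  Every polynomial integral $f$ on a connected neighbourhood of $o$ extends to a regular function on $X$ which commutes with $P_1, \dots, P_r$. For regular $\xi$, its restriction to $X_\xi$ has the form $f^\xi \circ \mu$, with $f^\xi$ a regular function on $\cO_\xi$. The map $f \mapsto f^\xi$ preserves Poisson brackets.
\end{lemma}
\begin{proof}
  We may assume that $f$ is homogeneous of degree $d$. The Killing equation is of finite type and has analytic coefficients, so its solutions of rank $d$ on the given neighbourhood are analytic and form a finite-dimensional space. The action of $\fg$ on that space by Lie derivatives integrates to an algebraic representation $\rho$ of $G$, and evaluation at $o$ is $K$-equivariant. The formula $f[g,v]=(\rho(g^{-1})f)(v)$, $v \in \fp$, gives the required extension.

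  Fix $g \in G$ and expand $f[ga,\xi]=\sum_\chi \chi(a) \varphi_\chi(\xi)$ for $a \in A$, $\xi \in \fa$. Here $\chi$ runs over finitely many characters of the torus $A$, and the $\varphi_\chi$ are polynomials. As $f$ is an integral, $f[ga \exp (t\xi),\xi]$ does not depend on $t$. Hence $d\chi(\xi) \varphi_\chi(\xi)=0$ for all $\xi$, and so $\varphi_\chi=0$ unless $\chi$ is trivial. Thus $f$ is constant on the fibres of $X_\xi \to \cO_\xi$. The remaining assertions follow from the above description of the reduction and from the density of the union of the $X_\xi$.
\end{proof}

We also need the principal nilpotent elements of $\fp$, whose construction we recall from \cite{KR}. Let $\alpha_1, \dots, \alpha_r$ be the simple restricted roots, and define $h_0=\sum_i c_i \alpha_i^\vee \in \fa$ by $\alpha_i(h_0)=2$ for all $i$. Choose $e_i$ in the root space of $\alpha_i$ with $[e_i,-\theta e_i]=c_i \alpha_i^\vee$, and put $e_0=\sum_i e_i$. As $\alpha_i-\alpha_j$ is not a root for $i \ne j$, the elements $e_0, h_0, -\theta e_0$ form an $\mathfrak{sl}_2$-triple. The element
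\begin{equation*}
  e=h_0+\ri(e_0-\theta e_0) \in \fp
\end{equation*}
is a nonzero nilpotent element of this $\mathfrak{sl}_2$, so it lies in the orbit $\cO_0=\Ad_G e_0$. The operator $\ad h_0$ has even eigenvalues, its kernel is $\fl$, and the sum of its eigenspaces with positive eigenvalues is $\fu$. By the representation theory of $\mathfrak{sl}_2$,
\begin{equation} \label{eq:even}
  \dim \cO_0=2N \qquad \text{and} \qquad [\fl \oplus \fu, e_0]=\fu.
\end{equation}
Moreover, the stabiliser of $e_0$ in $G$ is contained in the Jacobson--Morozov parabolic subgroup $Q$, whose Lie algebra is $\fl \oplus \fu$ (see \cite[Chapter~3]{CM}). We have $P(e)=0$, and by~\ref{it:indep} the differentials $dP_1, \dots, dP_r$ are independent at $e$.

\section{Coisotropic subvarieties at infinity. Proof of Theorem~\ref{t:lower}}
\label{s:limit}

Fix a regular $\xi \in \fa$. As $t \to 0$, the orbits $t\cO_\xi$ degenerate to the closure of $\cO_0$. We use the standard smooth model of this degeneration (see \cite{BK} and \cite[Section~1.4]{CG}). Put
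\begin{equation*}
  Y=G \times_Q (\bc \xi \oplus \fu), \qquad \pi[g,x]=\Ad_g x, \qquad s[g,t\xi+u]=t \quad (u \in \fu),
\end{equation*}
and $Y_t=s^{-1}(t)$. The following properties hold.
\begin{enumerate}[label=(Y\arabic*), leftmargin=*]
  \item \label{it:proper} The map $(\pi,s): Y \to \fg \times \bc$ is proper, since $Y$ is closed in $G/Q \times \fg \times \bc$.
  \item \label{it:form} Each $Y_t$ is a twisted cotangent bundle of $G/Q$. Its symplectic form $\omega_t$ is induced by $d\<x,g^{-1}dg\>$ and depends holomorphically on $t$, and its moment map is $\pi$. For $t \ne 0$, the map $\pi$ is a symplectic isomorphism of $Y_t$ onto $\cO_{t\xi}=t\cO_\xi$.
  \item \label{it:zero} We have $Y_0=T^*(G/Q)$. By~\eqref{eq:even}, $G$ has an open, dense orbit $Y_0^\circ$ in $Y_0$, and $\pi(Y_0)$ is the union of $\cO_0$ and finitely many nilpotent orbits of smaller dimension. The preimage of $\cO_0$ in $Y_0$ is $Y_0^\circ$, for dimension reasons. As the stabiliser of $e_0$ lies in $Q$, the map $\pi: Y_0^\circ \to \cO_0$ is bijective.
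\end{enumerate}

The first lemma is a well-known property of the Springer map.

\begin{lemma} \label{l:pullback}
  Let $\cO$ be a nilpotent orbit with symplectic form $\omega_\cO$, and let $\phi$ be a holomorphic map from a complex manifold to $Y_0$ such that $\pi \circ \phi$ takes values in $\cO$. Then $\phi^*\omega_0=(\pi \circ \phi)^*\omega_\cO$.
\end{lemma}
\begin{proof}
  Fix $x \in \cO$. Locally we can write $\phi=\gamma \cdot \psi$, where $\gamma$ and $\psi$ are holomorphic maps to $G$ and to $Y_0 \cap \pi^{-1}(x)$, respectively. Since $\pi$ is a moment map, the tangent spaces to the $G$-orbits are $\omega_0$-orthogonal to $\Ker d\pi$, and on these tangent spaces $\omega_0$ is the pull-back of $\omega_\cO$. Hence $\phi^*\omega_0=(\pi \circ \phi)^*\omega_\cO+\psi^*\omega_0$.

  The nilpotent element $x$ is orthogonal to the Lie algebra $\fb$ of some Borel subgroup $B$. The set $Y_0 \cap \pi^{-1}(\fb^\perp)$ is the union of the conormal bundles of the $B$-orbits in $G/Q$. These are finitely many locally closed Lagrangian subvarieties. Near any point of a dense open set, $\psi$ takes values in just one of them, and so $\psi^*\omega_0=0$.
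\end{proof}

Recall that the restriction of a symplectic form on a space of dimension $2N'$ to a subspace of dimension $D$ has rank at least $2(D-N')$, with equality exactly when the subspace is coisotropic. An irreducible subvariety of $\cO_\xi$ is \emph{coisotropic} if its tangent spaces are coisotropic on a nonempty open set of smooth points, and hence at all smooth points.

The next lemma is the main step. It is a classical counterpart of results in representation theory which say that the associated variety of an irreducible highest weight or Harish-Chandra module meets the dense nilpotent orbit attached to its annihilator \cite{Jos, Vog}. Here, however, no invariance under a subgroup is assumed.

\begin{lemma} \label{l:open}
  Let $Z \subset \cO_\xi$ be a nonempty, closed, irreducible, coisotropic subvariety, and let $\cZ$ be the closure in $Y$ of the set $\{y \, | \, s(y) \ne 0, \, \pi(y) \in s(y)Z\}$. Then $\cZ$ meets $Y_0^\circ$.
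\end{lemma}
\begin{proof}
  Let $D=\dim Z$. The set in question is isomorphic to $Z \times \bc^*$, so $\cZ$ is irreducible of dimension $D+1$. By \ref{it:proper} and~\ref{it:form}, its image $C \subset \fg \times \bc$ is closed and irreducible, also of dimension $D+1$. It contains $(0,0)$, the limit of $(tx,t)$ for $x \in Z$. Therefore $C \cap (\fg \times \{0\})$ is nonempty and has pure dimension $D$. This set is the image of $\cZ \cap Y_0$, which also has pure dimension $D$. So there is an irreducible component $S$ of $\cZ \cap Y_0$ with
  \begin{equation*}
    \dim S=\dim \pi(S)=D.
  \end{equation*}

  We claim that $\omega_0$ has rank at most $2(D-N)$ on the smooth part of $S$. Put $q=D-N+1$. Near a general point of $S$, choose a holomorphic $2$-form $\Omega$ on $Y$ whose restriction to each $Y_t$ is $\omega_t$. For $t \ne 0$ the subvariety $tZ \subset \cO_{t\xi}$ is coisotropic, so $\omega_t^q$ vanishes on it. Hence $ds \wedge \Omega^q$ vanishes on the smooth part of $\cZ \setminus Y_0$. Let $\nu: \cZ' \to \cZ$ be the normalisation, and let $S' \subset \cZ'$ be an irreducible divisor which maps onto $S$. At a general point of $S'$ both $\cZ'$ and $S'$ are smooth, the map $S' \to S$ is a local isomorphism, and $s \circ \nu=w^l$ for some $l \ge 1$ and some local coordinate $w$ defining $S'$. From $l w^{l-1} dw \wedge \nu^*\Omega^q=0$ we get $dw \wedge \nu^*\Omega^q=0$. Thus $\nu^*\Omega^q$ restricts to zero on $S'$, which proves the claim.

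  By~\ref{it:zero}, a dense open subset of $S$ is mapped into a single nilpotent orbit $\cO \subset \pi(Y_0)$. At a general point, $d\pi$ maps the tangent space of $S$ isomorphically onto a $D$-dimensional subspace tangent to $\cO$. By Lemma~\ref{l:pullback} and the claim, the rank of $\omega_\cO$ on this subspace is at most $2D-2N$. But that rank is at least $2D-\dim \cO$. Hence $\dim \cO \ge 2N$, and so $\cO=\cO_0$.
\end{proof}

The moment map of $X$ is not proper, so one more step is needed to obtain a limit in $X$.

\begin{lemma} \label{l:lift}
  Let $Z$ be as in Lemma~\ref{l:open}. There are nonzero numbers $s_i \to 0$ and points $z_i \in X$ such that $s_i^{-1} \cdot z_i \in X_\xi \cap \mu^{-1}(Z)$ and $z_i \to [g_0,e]$, for some $g_0 \in G$.
\end{lemma}
\begin{proof}
  The map $P: \fp \to \bc^r$ is a submersion at $e$, and $P(e)=0$. So there is a holomorphic curve $v(t) \in \fp$, defined for small $t$, with $v(0)=e$ and $P(v(t))=P(t\xi)$. For $t \ne 0$ we have $v(t) \in \cO_{t\xi}$ by~\ref{it:fibre}. Hence $v(t)=\pi(y(t))$ for a unique $y(t) \in Y_t$, which depends holomorphically on $t \ne 0$. By~\ref{it:zero}, there is exactly one point $y(0) \in Y_0$ over $e$, and it lies in $Y_0^\circ$. By~\ref{it:proper}, $y(t) \to y(0)$ as $t \to 0$. Thus $y(t)$ is a holomorphic section of $s$ near $t=0$.

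  By Lemma~\ref{l:open}, $\cZ$ contains a point $g_0 \cdot y(0)$. Choose $y_i \in \cZ \setminus Y_0$ converging to it, and put $s_i=s(y_i)$. As the orbit of $y(0)$ is open in $Y_0$, the map $(g,t) \mapsto g \cdot y(t)$ is a submersion to $Y$ at $(g_0,0)$. So for large $i$ we can write $y_i=g_i \cdot y(s_i)$ with $g_i \to g_0$. The points $z_i=[g_i,v(s_i)]$ converge to $[g_0,e]$, and they satisfy $P(z_i)=P(s_i\xi)$ and $\mu(z_i)=\pi(y_i) \in s_iZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
  By Lemma~\ref{l:extend}, we may regard all the integrals as regular functions on $X$. Let $P'=(P_j \, | \, d_j \ge k)$. Suppose that the members of $P'$ are algebraically dependent over $\bc[f]$ for a finite collection $f=(f_1, \dots, f_m)$ of elements of $\cF$. Among the nontrivial relations $R(f,P')=0$, choose one of the least degree in $P'$. By minimality, at least one of the functions $(\partial R/\partial P_j)(f,P')$ is not identically zero on $X$.

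  Choose a point $z \in X$ at which this function is nonzero, at which the map $(f,P)$ has maximal rank, and which lies in $X_\xi$ for some regular $\xi$. Let $Z$ be the irreducible component through $\mu(z)$ of the set
  \begin{equation*}
    \{x \in \cO_\xi \, | \, f_l^\xi(x)=f_l(z), \; l=1, \dots, m\}.
  \end{equation*}
  Near $\mu(z)$ the map $(f_1^\xi, \dots, f_m^\xi)$ has constant rank, so its level set is smooth there, with conormal spaces spanned by the $df_l^\xi$. As the $f_l^\xi$ commute, $Z$ is coisotropic.

  On $X_\xi \cap \mu^{-1}(Z)$ the functions $f$ and $P$ take the same values as at $z$. Let $a_j$ and $b_l$ be the values at $z$ of the partial derivatives of $R$ with respect to $P_j$ and $f_l$. Differentiating the identity $R(f,P')=0$, we see that every point of $X_\xi \cap \mu^{-1}(Z)$ is a critical point of the function
  \begin{equation*}
    F=\sum_{d_j \ge k} a_jP_j+\sum_{l=1}^m b_lf_l
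  \end{equation*}
  on $X$. Let $d \ge k$ be the largest $d_j$ with $a_j \ne 0$, and write $F=F_d+F_{d-1}+\dots+F_0$ as a sum of homogeneous components. As all the $f_l$ have degree less than $k$, we have $F_d=\sum_{d_j=d} a_jP_j$.

  Take $s_i$ and $z_i$ from Lemma~\ref{l:lift}. Since $F$ is critical at $s_i^{-1} \cdot z_i$, the function
  \begin{equation*}
    F_d+s_iF_{d-1}+\dots+s_i^dF_0
  \end{equation*}
  is critical at $z_i$. In the limit, $F_d$ is critical at $[g_0,e]$. This contradicts the independence of $dP_1, \dots, dP_r$ at $e$, and proves the first assertion.

  Now take a complete family, and let $m_j$ be the number of its members of degree less than $d_j$. By the first assertion and Lemma~\ref{l:extend}, these members together with $P_j, \dots, P_r$ are independent and commute. Hence $m_j+(r-j+1) \le n$, that is, $k_{n-r+j} \ge d_j$.
\end{proof}

If $r$ equals the rank of $\fg$, then $\mu: X \to \fg$ is a dominant Poisson map, and for the $P_j$ one can take the pull-backs of the basic Casimir functions. This gives the statement on $S(\fg)$ made in the Introduction.

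\section{The argument shift. Proof of Theorem~\ref{t:sharp}}
\label{s:shift}

The integrals used here are those of Mishchenko and Fomenko \cite{MF, Mis}; we only have to control their degrees. Let $I_1, I_2, \dots$ be homogeneous generators of the algebra of invariant polynomials on $\fg$, chosen to be real on the real form $\fg_\br$ of Killing vector fields of $M$. For $a \in \fg$, the \emph{$a$-shifts} are the coefficients of the powers of $\lambda$ in $I_i(x+\lambda a)$. They are homogeneous polynomials in $x$ and they pairwise commute \cite{MF}. Moreover, for every semisimple orbit $\cO$ there is an $a$ for which $\frac12 \dim \cO$ of the $a$-shifts are independent on $\cO$ (see \cite{Bol}).

Apply this to $\cO_\xi$ with $\xi$ regular. The set of suitable $a$ is Zariski open, so we can take $a \in \fg_\br$. The pull-backs by $\mu$ of $N$ shifts which are independent on $\cO_\xi$, together with $P_1, \dots, P_r$, are $n$ independent commuting functions on $X$. They restrict to a complete family of real Killing tensor fields on $M$. It remains to show that every shift whose pull-back is nonzero has degree at most $h$.

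In case (a), $\fg$ is the sum of two copies of a simple algebra whose Weyl group is that of $M$. If the ranks of $M$ and of $\fg$ are equal, their Weyl groups coincide. For $\mathrm{E}_6/(\SU(6)\Sp(1))$ the restricted root system is $\mathrm{F}_4$, and both $\mathrm{E}_6$ and $\mathrm{F}_4$ have Coxeter number $12$. So in cases (a) and (b) all the $I_i$ have degree at most $h$.

In case (c), consider $p$-planes in a space of dimension $p+q$, where $p \le q$. The real Grassmannian with $p=q$ falls under (b). In all the other cases the Weyl group is of type $B_p$, and $h=2p$. The elements of $\fp$, and hence of $\mu(X)$, are matrices of rank at most $2p$. Up to constant factors, we can take for the $I_i$ the coefficients of the characteristic polynomial, with the determinant replaced by the Pfaffian for even orthogonal algebras. A shift of degree $d$ is then a linear combination of $d \times d$ minors of $x$, or of Pfaffians of its principal $2d \times 2d$ submatrices. For $d>2p$ it vanishes on $\mu(X)$. This completes the proof.

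\section{Spaces of rank one. Proof of Theorem~\ref{t:quadratic}}
\label{s:rankone}

An irreducible Weyl group of rank at least $2$ has Coxeter number at least $3$. So the ``only if'' part follows from Theorem~\ref{t:lower}.

For the converse, note that complete families on the factors together form a complete family on the product, and that a linear integral can be replaced by its square. Spheres, complex projective spaces and their duals are covered by Theorem~\ref{t:sharp}(c) with $p=1$. It remains to consider the quaternionic spaces and the Cayley planes.

\subsection{Quaternionic spaces}

The construction combines Thimm's chains of subalgebras \cite{Thi} with the bending integrals of polygons \cite{KM}. Let $m \ge 2$. The tangent bundle of $\bh P^m$ is the quotient of
\begin{equation*}
  \Sigma=\Big\{(q,p) \in \bh^{m+1} \times \bh^{m+1} \; \Big| \; \|q\|=1, \; \sum\nolimits_{j=0}^m \bar q_jp_j=0\Big\}
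\end{equation*}
by right multiplication by $\Sp(1)$; it is the symplectic reduction of $TS^{4m+3}$ at the zero level. Let $q_{(k)}=(q_0, \dots, q_k)$, define $p_{(k)}$ similarly, and put $\rho_j=\Im(\bar q_jp_j) \in \br^3$. Consider the $4m$ functions
\begin{equation} \label{eq:hpm}
\begin{aligned}
  A_k&=\|q_{(k)}\|^2\|p_{(k)}\|^2-\<q_{(k)},p_{(k)}\>^2, && k=1, \dots, m,\\
  B_k&=\|\rho_0+\dots+\rho_k\|^2, && k=1, \dots, m-2,\\
  C_j&=\|\rho_j\|^2, \qquad \ell_j=\<\ri q_j,p_j\>, && j=0, \dots, m.
\end{aligned}
\end{equation}
They are $\Sp(1)$-invariant polynomials of degree at most $2$ in the momenta of $\soo(4m+4)$. So they descend to Killing tensor fields on $\bh P^m$, and the descent preserves Poisson brackets.

The function $A_k$ is the quadratic Casimir function of $\soo(4k+4)$. It commutes with all the momenta of $\soo(4k+4) \oplus \soo(4m-4k)$, and hence with all $\rho_j$ and $\ell_j$ and with $A_i$ for $i<k$. The $\rho_j$ are the momenta of $m+1$ commuting copies of $\spg(1)$ acting from the right. The $C_j$ are their Casimir functions. The function $B_k$ is the Casimir function of the diagonal in the first $k+1$ copies, under which every $B_i$ with $i<k$ is invariant. Finally, the $\ell_j$ generate left multiplications of different coordinates, which commute with each other and with all right multiplications. So the functions~\eqref{eq:hpm} pairwise commute.

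To check independence, on the subset of $\Sigma$ where all $q_j$ are nonzero write
\begin{equation*}
  q_j=x_ju_j, \quad p_j=u_j(\eta_j+\rho_j/x_j), \qquad x_j>0, \; \eta_j \in \br, \; u_j \in \Sp(1).
\end{equation*}
The only constraints on $(x,\eta,u,\rho)$ are $\|x\|=1$, $\eta \perp x$ and $\sum_j \rho_j=0$. The $C_j$ and $B_k$ depend only on $\rho$. They are the squared lengths of the sides of a closed polygon and of its diagonals from one vertex, and so they are independent. Next,
\begin{equation*}
  A_k=\|x_{(k)}\|^2\Big(\|\mathrm{pr}_k \eta\|^2+\sum\nolimits_{j \le k} C_j/x_j^2\Big),
\end{equation*}
where $\mathrm{pr}_k$ is the orthogonal projection to the $k$-dimensional space $\br^{k+1} \cap x^\perp$. These spaces form a complete flag in $x^\perp$, so for fixed $x$ and $\rho$ the $A_k$ are independent functions of $\eta$. The variable $u_j$ enters only $\ell_j=\<\bar u_j \ri u_j,\rho_j\>$, which is a nonconstant function of it when $\rho_j \ne 0$. Thus~\eqref{eq:hpm} is a real complete family on $\bh P^m$.

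By Lemma~\ref{l:extend}, these functions extend to $X$, and so they also give a complete family on $\bh H^m$. The two real structures on $X$ differ by the involution $[g,v] \mapsto [\theta g,-v]$, the differential of the geodesic symmetry at $o$. For $o=[1:0:\dots:0]$ this involution is $(q_0,p_0) \mapsto (-q_0,-p_0)$, and it preserves all the functions~\eqref{eq:hpm}. So they are real on $\bh H^m$ as well.

Note that $B_k$ is the tensor $T_S$ of \cite[Section~2]{MN1}, with $S$ the orthogonal projection to $\bh^{k+1}$. If $S$ is viewed as a $2$-form on $\bc^{2m+2}$, the component of $T_S$ in the module of \cite[Theorem~1]{MN1} is the primitive part of $S \wedge S$. It is nonzero, as both the image and the kernel of $S$ have quaternionic dimension at least $2$. So the $B_k$ are indecomposable.

\subsection{Cayley planes}

By Lemma~\ref{l:extend}, it is enough to construct a complex-valued family on $\bo H^2$. We use its description as a Damek--Ricci space \cite[Section~4.1]{BTV}. Let $J_z$, $z \in \br^7$, be skew-symmetric operators on $\br^8$, linear in $z$, with $J_zJ_{z'}+J_{z'}J_z=-2\<z,z'\>$. There are coordinates $(t,x,y) \in \br \times \br^8 \times \br^7$ on $\bo H^2$, with conjugate momenta $(\tau,\eta,z)$, in which, up to a constant factor,
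\begin{equation*}
  H=\tau^2+\exp(t)\<w,w\>+\exp(2t)\<z,z\>, \qquad w=\eta+\tfrac12J_zx.
\end{equation*}
Put $v=\eta-\frac12J_zx$. None of the functions below depends on $y$, so they commute with the components of $z$, and $z$ can be treated as a parameter when computing their brackets. With the convention $\{\eta_i,x_j\}=\delta_{ij}$, we have
\begin{equation} \label{eq:heis}
  \{\<a,v\>,\<a',v\>\}=-\<J_za,a'\>, \qquad \{\<a,v\>,\<a',w\>\}=0.
\end{equation}

Extend $J$ and the inner products complex-linearly. Let $\varepsilon_1, \dots, \varepsilon_7$ be an orthonormal basis for $\br^7$, write $J_i=J_{\varepsilon_i}$, and put
\begin{equation*}
  \zeta=\varepsilon_4+\ri\varepsilon_5, \qquad \zeta'=\varepsilon_6+\ri\varepsilon_7, \qquad u=\<z,\zeta'\>\zeta-\<z,\zeta\>\zeta'.
\end{equation*}
The vector $u$ is linear in $z$ and is orthogonal to $z, \zeta, \zeta', \varepsilon_1, \varepsilon_2, \varepsilon_3$ and to itself. In particular, $J_u^2=0$ and $J_uJ_z=-J_zJ_u$. For $i=1,2,3$, let $\Phi_i=J_\zeta J_{\zeta'}J_i$ and
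\begin{equation*}
  S_i=\tfrac12(J_z\Phi_i+\Phi_iJ_z)=J_uJ_i-z_iJ_\zeta J_{\zeta'}.
\end{equation*}
The first expression shows that $S_i$ commutes with $J_z$. The second shows that $S_i$ is skew-symmetric and that $S_iJ_u=0$ and $S_iS_j=0$. The space $U=\Im J_\zeta$ equals $\Ker J_\zeta$ and has dimension $4$, because $J_\zeta^2=0$ and $J_\zeta J_{\bar\zeta}+J_{\bar\zeta}J_\zeta=-4$. Choose $a_1, \dots, a_4 \in \bc^8$ so that the $J_\zeta a_l$ form a basis for $U$. We claim that the sixteen quadratic functions
\begin{equation} \label{eq:op2}
  z_1^2, \dots, z_7^2, \quad \<J_ua_l,v\> \; (1 \le l \le 4), \quad \<S_ix,\eta\> \; (1 \le i \le 3), \quad \<w,w\>, \quad H
\end{equation}
form a complete family.

Clearly, $\<w,w\>$ commutes with $H$. By~\eqref{eq:heis} and the identity $J_uJ_zJ_u=0$, the functions $\<J_ua_l,v\>$ commute with each other, with $\<w,w\>$ and with $H$. The functions $\<S_ix,\eta\>$ commute with each other because $[S_i,S_j]=0$. Their Hamiltonian vector fields act by $\dot v=S_iv$, $\dot w=S_iw$ and fix $t$ and $\tau$. So they annihilate $\<w,w\>$ and $H$, and also $\<J_ua_l,v\>$, since $S_iJ_u=0$. Thus the functions~\eqref{eq:op2} pairwise commute; in particular, they are Killing tensor fields.

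To prove independence we may replace $z_i^2$ by $z_i$, and it is enough to find one complex point at which the differentials are independent. We take $z=\varepsilon_6$, so that $u=\zeta$ and $S_i=J_\zeta J_i$. Near such a point $(v,w)$ can be used as coordinates instead of $(x,\eta)$, and
\begin{equation*}
  2\<S_ix,\eta\>=\<S_iJ_z^{-1}w,w\>-\<S_iJ_z^{-1}v,v\>.
\end{equation*}
The Jacobi matrix with respect to $(z,v,w,\tau)$ is block triangular. The $v$-block has rank $4$ by the choice of the $a_l$, and $\partial H/\partial \tau \ne 0$ for $\tau \ne 0$. The gradients of $\<S_ix,\eta\>$ and of $\<w,w\>$ with respect to $w$ are $-J_i\sigma$ and $2w$, where $\sigma=J_\zeta J_6^{-1}w$ can be any vector in $U$. The space $U$ is invariant under $J_1, J_2, J_3$ and $J_6$. So $J_i\sigma \in U$, whereas $w \notin U$ if $\sigma \ne 0$.

It remains to find $\sigma \in U$ with $J_1\sigma, J_2\sigma, J_3\sigma$ linearly independent. The involution $J_1J_2J_3$ commutes with $J_1, J_2, J_3$ and anticommutes with $J_6$. Its eigenspaces $U_\pm \subset U$ are therefore two-dimensional, invariant under $J_1, J_2, J_3$, and interchanged by $J_6$. Take $\sigma=\beta+J_6\beta'$, where $\beta, \beta'$ is a basis for $U_+$. If $J_c\sigma=0$ for some $c \in \Span_\bc(\varepsilon_1,\varepsilon_2,\varepsilon_3)$, then $J_c\beta=J_c\beta'=0$, so $J_c$ vanishes on $U_+$. Restricting the relations $J_cJ_i+J_iJ_c=-2c_i$ to $U_+$, we get $c=0$. Hence~\eqref{eq:op2} is a complete family, and the proof of Theorem~\ref{t:quadratic} is finished.

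\end{document}
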